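\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb R}\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}
\newcommand{\LL}{\mathcal L}\newcommand{\II}{\mathcal I}\newcommand{\A}{\mathcal A}
\newcommand{\Ad}{\operatorname{Ad}}\newcommand{\im}{\operatorname{im}}
\numberwithin{equation}{section}
\newtheorem{te}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{co}{Corollary}[section]

\begin{document}

\title{Closed Reeb Orbits on Singular Cosphere Bundle Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Reeb flows obtained by reducing a cosphere bundle at zero momentum, for a proper cocompact action with arbitrary isotropy. Every such flow has a closed orbit, unless the orbit space of the base is the quotient of a contractible manifold by an infinite finitely presented group of finite exponent. In the simply connected case there are infinitely many closed orbits, unless the rational equivariant cohomology of the base is a polynomial ring with at most one relation, or with one exterior generator adjoined. Neither convexity nor nondegeneracy is assumed.
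\end{abstract}

\maketitle

\section{Introduction}

Our aim is to prove the existence and multiplicity of closed Reeb orbits on the spaces produced by singular cosphere bundle reduction. These orbits are the motions with zero momentum that are periodic up to symmetry. They include the closed geodesics of the orbit space $Q/G$ for an invariant Riemannian or Finsler metric on a $G$-manifold $Q$.

Lerman and Willett \cite{lw} showed that contact quotients are stratified by contact manifolds. For a free action, the quotient $\mathcal C_0$ of $S^*Q$ at zero momentum is $S^*(Q/G)$ \cite{dor}. For a proper action, Dr\u agulete, Ratiu and Rodr\'iguez-Olmos \cite{drr} decomposed $\mathcal C_0$ into the cosphere bundles of the strata of $Q/G$ and the seams that join them. The Reeb flow crosses the seams, so its closed orbits cannot be found one piece at a time.

For the trivial group, a closed orbit exists by Hofer and Viterbo \cite{hv}. If $Q$ is simply connected and its rational cohomology needs two generators, there are infinitely many. For geodesics this is due to Gromoll and Meyer \cite{gm} and Vigu\'e-Poirrier and Sullivan \cite{vs}. For Reeb flows it is due to McLean \cite{mc} and Hryniewicz and Macarini \cite{hm}, who rely on \cite{gg}. The cohomological hypothesis has recently been removed for Riemannian manifolds \cite{fin}, but Katok's examples \cite{ka} show that it is needed for Reeb flows. Guruprasad and Haefliger \cite{gh} extended the multiplicity theorem to Riemannian orbifolds, and the existence theorem to all of them except quotients by infinite torsion groups. Their existence result was improved in \cite{dr}, and in \cite{lz} it was proved in all odd dimensions. Related results for leaf spaces and locally free actions are in \cite{aj,as}. Periodic orbits on singular reduced spaces near a relative equilibrium are studied in \cite{gl}.

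Here we treat all proper cocompact actions and all invariant contact forms. First, there is a closed orbit unless $Q/G$ is the quotient of a contractible manifold, of even dimension at least four, by an infinite finitely presented group of finite exponent (Theorem \ref{exist}). In particular, the Weinstein conjecture holds for $\mathcal C_0$ whenever the $G$-orbits in $Q$ do not all have the same dimension. Second, the local cohomology of the isolated iterates of a closed orbit is uniformly bounded, whatever its isotropy and however degenerate it is (Theorem \ref{bounded}). Third, if the Borel construction $Q_G$ is simply connected and there are only finitely many closed orbits, then $H^*_G(Q;\QQ)$ is of the form $\QQ[x_1,\dots,x_r]/(P)$ or $\QQ[x_1,\dots,x_r]\otimes\Lambda(y)$ (Theorem \ref{many}). Both forms occur. We do not settle the exceptional case of Theorem \ref{exist}. It contains the remaining open case of the closed geodesic problem for orbifolds, and we know no example of such a quotient.

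Isotropy groups of positive dimension cause two difficulties. The constant loops form a singular space with a large amount of homology, and one has to show that the other loops have more. We do this by comparing homological dimensions. Moreover, an orbit with isotropy $H$ gives a family of critical points parametrized by a coset of $H$. Index and nullity jump along this family, so the splitting argument of \cite{gm} does not apply to it as a whole. We replace the critical group by a sheaf on the family, and bound both its stalks and the number of its strata.

Section 2 fixes the setting and collects the tools. Section 3 constructs a finite-dimensional variational principle. Section 4 proves existence, Section 5 studies iterates, and Section 6 proves multiplicity. Section 7 exhibits singular quotients with finitely many closed orbits.

\section{Preliminaries}

Throughout, a Lie group $G$ acts smoothly, properly and effectively on a connected $n$-manifold $Q$ without boundary, and $Q/G$ is compact. We write $Q_G=EG\times_GQ$. The dimension of a graded vector space means its total dimension.

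\subsection{The reduced Reeb flow}
Let $\theta$ be the Liouville form and $J:T^*Q\to\g^*$ the momentum map. Up to sign, an invariant contact form on $S^*Q$ is the restriction of $\theta$ to $\{h=1\}$, where $h$ is invariant, positively homogeneous of degree one, and smooth and positive off the zero section. Let $\psi_t$ be the Hamiltonian flow of $K=h^2/2$. On $\{h=1\}$ it is the Reeb flow. It commutes with $G$ and preserves $J$, so it induces the \emph{reduced Reeb flow} on
\[
\mathcal C_0=\bigl(J^{-1}(0)\cap\{h=1\}\bigr)/G .
\]
This flow has no rest points, because $\theta$ vanishes on the $G$-orbits in $J^{-1}(0)$. Its points of period $T>0$ come from the set
\[
Z_T=\{(g,z)\in G\times T^*Q:\ h(z)=1,\ J(z)=0,\ \psi_Tz=gz\}.
\]

\begin{lm}\label{morita}
There is a closed connected $SU(n+1)$-manifold with an invariant contact form on its cosphere bundle which has the same orbit space, stabilizers and reduced Reeb flow as $Q$, and a homotopy equivalent Borel construction.
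\end{lm}

\begin{proof}
Choose an invariant metric. Extend the structure group of the orthonormal frame bundle from $O(n)$ to $G'=SU(n+1)$, and call the result $P$. The commuting actions of $G$ and $G'$ on $P$ are free and proper. Put $Q'=P/G$. The orbit spaces, stabilizers and Borel constructions of $Q$ and $Q'$ are those of $G\times G'$ acting on $P$. Lift $h$ to the zero level of the $G'$-momentum in $T^*P$. By an invariant partition of unity, extend it to a positive, homogeneous, $G\times G'$-invariant function off the zero section. Regular reduction by $G$ gives a function $h'$ on $T^*Q'$. The reduced flows of $h$ and $h'$ both equal the one obtained from $T^*P$ by reducing by $G\times G'$.
\end{proof}

In the proofs we may therefore assume that \emph{$Q$ is closed and $G$ is compact, connected and simply connected}. Then $\pi_1(Q_G)=\pi_1(Q)$. Effectiveness is not used again.

\subsection{Twisted loops}
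Consider the spaces
\begin{gather*}
\LL=\{(g,c)\in G\times C([0,1],Q):\ c(1)=gc(0)\},\\
\II=\{(g,q)\in G\times Q:\ gq=q\}.
\end{gather*}
We regard $\II$ as the set of constant paths in $\LL$. Let $\LL^\ell\subset\LL$ consist of the $\ell$-Lipschitz paths, and $\mathcal U_\varepsilon\subset\LL$ of the paths of diameter less than $\varepsilon$.

\begin{lm}\label{inertia}
The space $\II$ is dominated by a finite complex of dimension at most $d=\dim G+\dim Q/G$. For small $\varepsilon$, the inclusion $\mathcal U_\varepsilon\to\LL$ is homotopic to a map into $\II$.
\end{lm}

\begin{proof}
Over a tube $G\times_LV$, the space $\II$ is $G\times_L\{(l,v):lv=v\}$, and the set in braces is real algebraic. So $\II$ is compact and locally contractible, hence a neighborhood retract of $G\times Q$. Over the orbit type manifold $Q_{(L)}$ it is a bundle with fiber $L$, of dimension $\dim G+\dim Q_{(L)}/G\le d$. This gives the first claim. If $(g,c)\in\mathcal U_\varepsilon$, then $(g,c(0))$ is close to $\II$. Straighten $c$ to a short geodesic, and move $(g,c(0))$ to its image under the retraction.
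\end{proof}

The next lemma is Gromov's \cite{gr}. We recall the argument in order to include the twisted boundary condition.

\begin{lm}\label{gromov}
If $Q$ is simply connected, there is a constant $c_0$ such that $H_j(\LL^{c_0(j+1)};\QQ)\to H_j(\LL;\QQ)$ is onto for all $j$.
\end{lm}

\begin{proof}
Fix a fine smooth triangulation of $Q$. Deform a family of paths, parametrized by a finite $j$-complex, to a family of polygons $(x_0,\dots,x_N)$ whose consecutive vertices lie in a common simplex. Such polygons form a subcomplex of $Q^N$. After cellular approximation, performed within closed cells, at most $j$ of the $x_i$ lie outside the $0$-skeleton. Hence at most $2j$ sides leave the $1$-skeleton. Now compose with a fixed smooth map $Q\to Q$ that is homotopic to the identity and collapses the $1$-skeleton. The resulting paths have length $O(j)$. Their endpoints have stayed in small balls and then followed a fixed smooth homotopy, so they can be restored at a bounded cost in length. Finally, reparametrize.
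\end{proof}

\subsection{Local cohomology of critical sets}\label{local}
Let $Z$ be the set of critical points of a smooth function $f$ on a level $f=c$. Put $\Phi=(R\Gamma_{\{f\ge c\}}\QQ)|_Z$; see \cite{ks}. The cohomology of the stalk $\Phi_x$ is $\varinjlim H^*(U,U\cap\{f<c\};\QQ)$, taken over the neighborhoods $U$ of $x$. If $Z$ is compact and isolated among all critical points, the same limit over the neighborhoods of $Z$ is $H^*(Z;\Phi)$. This is the usual critical group of $Z$. It is finite-dimensional, and it is the contribution of $Z$ to the Morse inequalities \cite{ch}. We use four standard facts.
\begin{itemize}
\item[(i)] Up to a shift of degree, $\Phi_x$ is unchanged if we add to $f$ variables on which it does not depend, or a nondegenerate quadratic form in new variables.
\item[(ii)] Call a local vector field $X$ with $Xf=0$ a \emph{symmetry} of $f$. Its flow preserves $Z$ and $\Phi$. In particular, the cohomology sheaves of $\Phi$ are locally constant on a submanifold whose tangent bundle is locally spanned by symmetries tangent to it.
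\item[(iii)] Suppose a compact group preserves $f$, fixes $x$, and acts trivially on the kernel of the Hessian at $x$. Then, in suitable coordinates near $x$, the function $f$ is the sum of its restriction to the fixed point set and a nondegenerate quadratic form in the normal variables. Indeed, the normal derivative vanishes along the fixed point set and the normal Hessian is nondegenerate, so the Morse lemma with parameters applies.
\item[(iv)] Suppose a compact space maps to a finite cell complex, and the direct images of a complex of sheaves are locally constant on the open cells. Then the dimension of its cohomology is at most the number of cells times the largest dimension of its cohomology on a fiber.
\end{itemize}

\section{The variational principle}

We discretize the action in the manner of \cite{cha,kr}, and compare it with quadratic Hamiltonians as in \cite{ms}.

Embed $Q$ equivariantly in an orthogonal representation, and identify $T^*Q$ with $TQ$ by the induced metric. Extended by zero, $K$ has a locally Lipschitz differential, and $|p|^2/2\kappa\le K\le\kappa|p|^2/2$ for some $\kappa\ge1$. Let $v(q,q')$ be the orthogonal projection of $q'-q$ on $T_qQ$. Fix $\delta>0$ so small that, for $|q'-q|<\delta$, the map $(q,q')\mapsto(q,v)$ is an embedding and $q,q'$ are joined by a unique shortest geodesic, of length at most $2|v|$.

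To a function $W$ on $T^*Q$ associate the generating family
\[
\sigma(q,q',p)=\langle p,v(q,q')\rangle-W(q,p),\qquad p\in T^*_qQ .
\]
Where $\partial_p\sigma=0$, that is, where $v=\partial_pW$, it defines the covectors $z^-=-d_q\sigma$ at $q$ and $z^+=d_{q'}\sigma$ at $q'$.

\begin{lm}\label{step}
On a compact shell $0<a'\le K\le b'$ and for small $\tau$, there is an invariant function $W_\tau=\tau K+O(\tau^2)$, smooth also in $\tau$, for which $z^+=\psi_\tau z^-$ and $\sigma=\tau K(z^-)$ wherever $\partial_p\sigma=0$.
\end{lm}

\begin{proof}
The pair $(z^-,z^+)$ depends only on $dW(q,p)$. This defines an equivariant map $\Theta$ from a neighborhood of the zero section of $T^*(T^*Q)$ to $T^*Q\times T^*Q$, which sends the zero section to the diagonal. In coordinates, $z^+-z^-=(\partial_pW,-\partial_qW)$ to first order. So $\Theta$ is a diffeomorphism near the zero section. By the definition of $z^\pm$, it pulls $\theta^+-\theta^-$ back to $d\langle p,v\rangle$ minus the tautological form. On the graph of $\psi_\tau$ we have $\theta^+-\theta^-=d(\tau K)$, since $K$ is homogeneous of degree two. Hence the preimage of this graph is the graph of $dW_\tau$, where $W_\tau=\langle p,v\rangle-\tau K(z^-)$. Finally $\langle p,v\rangle=2\tau K+O(\tau^2)$ by Euler's identity.
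\end{proof}

Fix $0<a<b$, and then a large integer $N$. Put $\tau=1/N$ and
\[
W=\tau K+\beta(K)(W_\tau-\tau K),
\]
where $\beta$ has compact support in $(0,\infty)$ and equals $1$ on $[a/2,2b]$. Let $B$ be the set of $(g,q_0,\dots,q_{N-1})\in G\times Q^N$ with $|q_{i+1}-q_i|<\delta$ for all $i$, where $q_N=gq_0$. Let $\mathcal E\to B$ be the vector bundle with fiber $\bigoplus_iT^*_{q_i}Q$, and write $z_i=(q_i,p_i)$ and $v_i=v(q_i,q_{i+1})$. Choose a smooth $\rho\ge0$ on $[0,\delta)$ which vanishes on $[0,\delta/2]$ and tends to infinity at $\delta$. Define on $\mathcal E$
\begin{equation}\label{F}
F=\sum_{i=0}^{N-1}\bigl(\sigma(q_i,q_{i+1},p_i)+\rho(|q_{i+1}-q_i|)\bigr).
\end{equation}
It is invariant under $G$, which acts on $g$ by conjugation. Outside a large disc bundle, the derivative of $F$ along the fiberwise radial field is at most $-1$. Inside any closed disc bundle, the sets $\{F\le c\}$ are compact. Thus $F$ has a forward complete descending flow for which the deformation lemmas of Morse theory hold.

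\begin{lm}\label{crit}
For large $N$ and $T^2/2\in[a,b]$, the critical set of $F$ at the level $T^2/2$ is identified with $Z_T$ by $z_0^-=Tz$. Near this set, $W=W_\tau$ and $\rho=0$.
\end{lm}

\begin{proof}
Consider a critical point with value in $[a,b]$. The constants below do not depend on $N$. From $v_i=\partial_pW(z_i)$ and Euler's identity we get
\[
F=\tau\sum K(z_i)+\sum\rho+O(\tau).
\]
So $\tau\sum|p_i|^2$ is bounded, and $|v_i|=O(\tau|p_i|)=O(\sqrt\tau)$. Hence $\rho$ vanishes near the point. The derivatives in $q_i$ and $g$ now give
\[
z_i^+=z_{i+1}^-,\qquad z_{N-1}^+=gz_0^-,\qquad J(z_{N-1}^+)=0 .
\]
As vectors of the ambient space, $z_i^\pm$ differ from $p_i$ by $O(\tau|p_i|^2)$. So the sequence $|p_i|$ has bounded variation. Its minimum is bounded, and therefore so is its maximum. It follows that $K(z_i^\pm)=K(z_i)+O(\tau)$, and that $z_i^+-z_i^-$ is $\tau$ times the Hamiltonian field of $K$, up to $O(\tau^2)$. Since $dK$ is Lipschitz, $K(z_i^+)-K(z_i^-)=O(\tau^2)$. Summing, we find $K(z_i)=F+O(\tau)$ for every $i$. Thus $\beta=1$ near the point, and Lemma \ref{step} gives $\psi_1z_0^-=gz_0^-$ and $F=K(z_0^-)$. Conversely, every such trajectory with $J=0$ gives a critical point. It remains to use $\psi_1(Tz)=T\psi_Tz$.
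\end{proof}

Joining the points $q_i$ by short geodesics defines a map $\iota:B\to\LL$. Let $o$ be the orientation system of the vector bundle $\mathcal E$.

\begin{pr}\label{compare}
Let $\A$ be a local system on $\LL$, let $\ell\ge1$ and $b>\kappa\ell^2$, and let $a$ be small. For large $N$, the image of $H_*(\LL^\ell;\A)$ in $H_*(\LL;\A)/\im H_*(\II;\A)$ is a subquotient of $H_{*+Nn}(\{F<b\},\{F<a\};\iota^*\A\otimes o)$.
\end{pr}

\begin{proof}
Put $E=\frac N2\sum|v_i|^2$, and let $s$ be the section $p_i=Nv_i/\kappa$. The bounds on $K$ give
\[
F\le\kappa E+\sum\rho+O(\tau),\qquad F\circ s\ge E/\kappa-O(\tau).
\]
Sampling at the times $i/N$ maps $\LL^\ell$ into the compact set $\{E\le\ell^2/2\}$, on which $\rho=0$. Its composition with $\iota$ is homotopic to the inclusion. By the first inequality, the bundle of large discs over a sampled cycle lies in $\{F<b\}$, and its boundary lies in $\{F<a\}$ because $F\to-\infty$ in the fibers. By the second, $\{F<a\}$ misses $s(\{E\ge2\kappa a\})$. The Thom isomorphism therefore gives a map
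\[
H_{*+Nn}(\{F<b\},\{F<a\};\iota^*\A\otimes o)\longrightarrow H_*(B,\{E<2\kappa a\};\iota^*\A),
\]
which sends the disc bundle back to the sampled cycle. The paths in $\iota(\{E<2\kappa a\})$ have length less than $4\sqrt{\kappa a}$. So $H_*(\LL^\ell;\A)\to H_*(\LL,\mathcal U_\varepsilon;\A)$ factors through the homology of the pair of sublevel sets. Now apply Lemma \ref{inertia}.
\end{proof}

\section{Existence of a closed orbit}

\begin{te}\label{exist}
Let $G$ act properly and effectively on $Q$, with $Q/G$ compact and of positive dimension. Suppose that the reduced Reeb flow of some invariant contact form has no closed orbit. Then:
\begin{itemize}
\item[(i)] all $G$-orbits in $Q$ have the same dimension;
\item[(ii)] $Q/G=M/\Gamma$, where $\Gamma=\pi_1(Q_G)$ acts properly on a contractible manifold $M$;
\item[(iii)] $\Gamma$ is infinite, finitely presented and of finite exponent;
\item[(iv)] $\dim M$ is even and at least four.
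\end{itemize}
\end{te}

Assume the hypothesis of the theorem and make the reduction of Lemma \ref{morita}. By Lemma \ref{crit}, $F$ has no critical value in $[a,b]$. Every homology class of $\LL$ comes from some $\LL^\ell$. So Proposition \ref{compare} shows that
\begin{equation}\label{onto}
H_*(\II;\A)\to H_*(\LL;\A)\ \text{ is onto for every local system }\A .
\end{equation}
In particular, $H_j(\LL;\A)=0$ for $j>d=\dim G+\dim Q/G$.

Let $\LL_0$ be the component of $\LL$ containing the constant loops with $g=1$. These loops form a section of the fibration $\LL_0\to Q$, $(g,c)\mapsto c(0)$. Hence the fiber $Y$ over any point $q$ is connected. The action of $G$ lifts to the universal cover $\tilde Q$, where it commutes with $\Gamma$. The space $Y$ is the homotopy fiber of the orbit map $G\to\tilde Q$ at a lift $\tilde q$ of $q$. So it is equivalent to the based loop space of $\tilde Q_G$.

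\begin{lm}\label{finite}
For every field $k$, the space $H_*(Y;k)$ is finite-dimensional.
\end{lm}

\begin{proof}
The space $\LL_0$ has the homotopy type of a countable complex. Let $C_*$ be the cellular chain complex of its universal cover. The vanishing of homology above degree $d$ shows that $C_{d+*}$ is a free resolution of $\operatorname{coker}(C_{d+1}\to C_d)$, and that this module is flat. A countably presented flat module has projective dimension at most one \cite{je}. Therefore the cohomology of $\LL_0$ with any local coefficients vanishes above degree $d+1$. By \cite[Theorem E]{wa}, $\LL_0$ is equivalent to a finite-dimensional complex. It is thus covered by finitely many open sets $U_1,\dots,U_r$, each contractible in $\LL_0$.

We now use the mapping theorem argument of \cite{fl}. The inclusion $U_i\cap Y\to Y$ factors up to homotopy through the homotopy fiber $\Omega Q$ of $Y\to\LL_0$. The map $\Omega Q\to Y$ is null-homotopic, because the fibration has a section. So each $U_i\cap Y$ is contractible in $Y$. It follows that the reduced coproduct $\bar\Delta_r$ with $r$ tensor factors vanishes on the Hopf algebra $H_*(Y;k)$.

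If $x_1,\dots,x_r$ were linearly independent homogeneous primitive elements, we would have $\bar\Delta_r(x_1\cdots x_r)=\sum_\pi\pm x_{\pi(1)}\otimes\dots\otimes x_{\pi(r)}\ne0$. So the space $\mathcal P$ of primitive elements is finite-dimensional. As $\ker\bar\Delta_{j+1}/\ker\bar\Delta_j$ embeds in $\mathcal P^{\otimes j}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Fix a field $k$, and let $D$ be the top degree of $H_*(Y;k)$. Consider the Serre spectral sequence of $\LL_0\to Q$ with coefficients pulled back from the local system $H_D(Y;k)^*\otimes o_Q$, where $o_Q$ is the orientation system of $Q$. By Poincar\'e duality, its corner term is $E^2_{n,D}=H^0(Q;\operatorname{End}H_D(Y;k))$, which is nonzero. Hence $n+D\le d$, that is,
\begin{equation}\label{upper}
D\le\dim G+\dim Q/G-n=\dim L_0,
\end{equation}
where $L_0$ is a principal stabilizer.

Let $L=G_{\tilde q}$. Its identity component $L^\circ$ is also that of $G_q$. It acts freely on $Y$ by $(g,c)l=(gl,c)$, and $Y/L^\circ$ is the homotopy fiber of $G/L^\circ\to\tilde Q$. By Lemma \ref{finite} and the spectral sequence of $Y\to Y/L^\circ\to BL^\circ$, the cohomology $H^*(Y/L^\circ;k)$ is a finitely generated module over the noetherian ring $H^*(BL^\circ;k)$. This ring acts through the finite-dimensional ring $H^*(G/L^\circ;k)$. So $H^*(Y/L^\circ;k)$ is finite-dimensional, with top degree $D'$, say. The corner term for the principal bundle $Y\to Y/L^\circ$ gives $D=D'+\dim L$. Since $\dim L\ge\dim L_0$, inequality \eqref{upper} forces $\dim L=\dim L_0$ and $D'=0$. This proves (i).

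As $k$ was arbitrary, $Y/L^\circ$ is acyclic. So $L^\circ\to Y$ is a homology equivalence between simple spaces, hence a homotopy equivalence. Consequently $G/L^\circ\to\tilde Q$ is a homotopy equivalence. It factors through the finite covering $G/L^\circ\to G/L$, and top-degree integral homology shows that this covering has one sheet. Thus all stabilizers in $\tilde Q$ are connected and have the same dimension. By the tube theorem they are conjugate, so $\tilde Q\to M=\tilde Q/G$ is a smooth fiber bundle. The inclusion of a fiber is a homotopy equivalence, so $M$ is contractible. This proves (ii).

For $(g,c)\in\LL$, a lift of $c$ satisfies $\tilde c(1)=\alpha g\tilde c(0)$ for some $\alpha\in\Gamma$. The conjugacy class of $\alpha$ is locally constant on $\LL$, and every class occurs. By \eqref{onto} in degree zero, every component of $\LL$ meets $\II$. Hence every element of $\Gamma$ fixes a point of $M$. The stabilizers of a proper cocompact action of a discrete group have bounded order, so $\Gamma$ has finite exponent. It is finitely presented because $Q$ is closed, and infinite because $M$ is not compact. This proves (iii).

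For (iv), we adapt the descent to fixed point sets used for orbifolds in \cite{dr,lz}. Since $\tilde Q$ has a single orbit type, its reduced cosphere bundle is $S^*M$ \cite[Theorem 4.1]{drr}. So the reduced flow is the quotient of a $\Gamma$-invariant Reeb flow on $S^*M$. The case $\dim M=2$ is impossible, since a cocompact proper action on the plane has elements of infinite order. Suppose $\dim M$ is odd. Choose $\alpha\in\Gamma$ acting nontrivially and preserving orientation, and let $M'$ be a component of its fixed point set. It has positive even codimension. Its translates form a locally finite family, so its stabilizer acts cocompactly on it. Moreover, $T^*M'$ is a component of the fixed point set of $\alpha$ in $T^*M$, so it is invariant under the flow. After dividing by the kernel of the action, we obtain a reduced flow without closed orbits over an orbit space of smaller odd dimension. This cannot continue indefinitely.
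\end{proof}

\section{The iterates of a closed orbit}

For $T>0$ and $T/N$ small, let $F_{T,N}$ be the function \eqref{F} formed with $W=W_{T/N}$ and $\rho=0$, near the trajectories on $\{h=1\}$. By homogeneity, multiplying the $p_i$ by $T$ identifies it with $F/T$ near $Z_T$.

Let $\gamma$ be a closed orbit in $\mathcal C_0$ with minimal period $T_\gamma$. For $T=kT_\gamma$, let $Z(\gamma,k)$ be the part of $Z_T$ lying over $\gamma$. Call the $k$th iterate \emph{isolated} if $Z(\gamma,k)$ is an isolated critical set of $F_{T,N}$. If there are finitely many closed orbits, all iterates are isolated. Let $\Phi$ be the complex of Section \ref{local} for $F_{T,N}$.

\begin{te}\label{bounded}
There is a constant $c_\gamma$, independent of $k$ and $N$, such that $\dim H^*(Z(\gamma,k);\Phi)\le c_\gamma$ for all isolated iterates of $\gamma$.
\end{te}

Fix a point $z$ over $\gamma$, let $H=G_z$, and consider the group
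\[
\widehat H=\{(g,t)\in G\times\RR:\ \psi_tz=gz\}.
\]
It is an extension of $T_\gamma\ZZ$ by $H$. Let $\widehat H_k$ be the coset with $t=kT_\gamma$, viewed inside $Z=Z(\gamma,k)$ by $(g,t)\mapsto(g,z)$. Then $Z$ is a compact manifold of dimension $\dim G+1$. It fibers over the circle $\gamma$ with fiber $G\times_H\widehat H_k$, where $H$ acts on $\widehat H_k$ by conjugation.

An element $e=(g,t)$ of $\widehat H$ acts on $V=\g\oplus T_z(T^*Q)$ by $\Ad_g\oplus\,d(g\psi_{-t})$. Let $V(e)$ be its generalized eigenspace for the eigenvalue $1$. The map $\xi\mapsto\xi z$ from $\g$ to $T_z(T^*Q)$ is $\widehat H$-equivariant.

\subsection{Symmetries of the discrete action}
Discretization destroys the action of time translations on loops. Conservation of energy provides a substitute.

\begin{lm}\label{noether}
Near $Z$ there is a symmetry $X$ of $F_{T,N}$ whose flow on $Z$ covers the reduced Reeb flow on $\gamma$.
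\end{lm}

\begin{proof}
Write $f=F_{T,N}$. In local coordinates, the formulas for $z_i^\pm$ make sense at all nearby points. Put $z^+_{-1}=g^{-1}z^+_{N-1}$, so that $\partial_{q_i}f=z_{i-1}^+-z_i^-$. The function $K(z_i^+)-K(z_i^-)$ vanishes on the regular level $\partial_{p_i}f=0$. By Hadamard's lemma,
\[
K(z_i^+)-K(z_i^-)=\langle a_i,\partial_{p_i}f\rangle,\qquad
K(z_{i-1}^+)-K(z_i^-)=\langle b_i,\partial_{q_i}f\rangle,
\]
with $a_i,b_i$ smooth and $b_i=\partial_pK(z_i^-)$ on $Z$. Since $K$ is invariant, the two left sides have the same sum over $i$. Hence $\sum(b_i\partial_{q_i}-a_i\partial_{p_i})$ is a symmetry. Patch these local fields by a partition of unity to obtain $X$. It is tangent to $Z$, and there it moves $z_0^-$ with a velocity on which $\theta$ equals $2K=1$. On the preimage of $\gamma$ in $\{h=1\}$, the form $\theta$ is the differential of the time parameter of $\gamma$.
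\end{proof}

We next describe the kernel of the Hessian. We have $F_{T,N}=\Sigma(q_0,gq_0,\zeta)$, where $\zeta$ collects the other variables and $\Sigma$ is a nondegenerate generating family for the graph of $\psi_T$. So the kernel is obtained by linearizing $\psi_Tz'=g'z'$ and $J(z')=0$. At $e=(g,T)$, write $g'=g\exp\xi$ and let $w$ be the variation of $z'$. The kernel is then given by
\begin{equation}\label{kernel}
(e^{-1}-1)w=\xi z,\qquad dJ(w)=0 .
\end{equation}
Let $C$ be the identity component of the centralizer of $g$ in $G$, and $\mathfrak c$ its Lie algebra.

\begin{lm}\label{fix}
Let $e=(g,T)\in\widehat H_k$. Let $S\subset H$ be a closed subgroup that commutes with $g$ and acts trivially on $V(e)$. Denote by $F^S_{T,N}$ the restriction of $F_{T,N}$ to $g'\in gC$ and $z_i\in(T^*Q)^S$. Near $e$, the function $F_{T,N}$ is obtained from $F^S_{T,N}$ by the operations in Section \ref{local}(i). Moreover, the translation fields of $eS^\circ$ extend near $e$ to symmetries of $F_{T,N}$.
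\end{lm}

\begin{proof}
The submanifold $gC$ is complementary to the conjugacy class of $g$. By $G$-invariance, restricting to $g'\in gC$ only removes variables on which the function does not depend. For the restriction, $\xi\in\mathfrak c$ in \eqref{kernel}. Then $e$ fixes $\xi$ and $\xi z$, so $(e^{-1}-1)^2w=0$. Hence $(\xi,w)\in V(e)$, and $S$ acts trivially on the kernel. Since $\mathfrak c\subset V(e)$, the group $S$ also centralizes $gC$. The first claim now follows from Section \ref{local}(iii).

The function depends on $g'$ only through $g'q_0$. When the $z_i$ are fixed by $S$, it is therefore unchanged by $g'\mapsto g's$ for $s\in S$. As $S^\circ\subset C$, this gives symmetries of $F^S_{T,N}$. Extend them trivially in the added variables.
\end{proof}

\subsection{The stalks}
The critical points are not isolated and the function is merely smooth, so even the following statement needs proof.

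\begin{lm}\label{stalkfinite}
If the $k$th iterate is isolated, then $\dim H^*(\Phi_e)<\infty$ for every $e=(g,T)\in\widehat H_k$.
\end{lm}

\begin{proof}
Consider the small ball $\Delta=\{e\exp\xi:\xi\in\h\cap\mathfrak c,\ |\xi|<2r\}$. In $Z$, it is complementary at $e$ to the directions of the $G$-action and of $X$. Extend it to a submanifold $\mathcal N$ of the domain of $F_{T,N}$ that is complementary to the same directions. These directions are given by symmetries. So we may replace $F_{T,N}$ by its restriction $f$ to $\mathcal N$, whose critical set is $\Delta$.

Let $e'=e\exp\xi\in\Delta$ with $\xi\ne0$. The operators $e$ and $\xi$ on $V$ commute. So the eigenvalues of $e'$ are products $\lambda\exp(i\mu)$, where $\lambda$ is an eigenvalue of $e$ and $i\mu$ is one of $\xi$. For small $r$, such a product equals $1$ only if $\lambda=1$ and $\mu=0$. Thus the torus generated by $\xi$ acts trivially on $V(e')$. By Lemma \ref{fix}, the radial vector at $e'$ is the value of a symmetry. Projecting to $\mathcal N$, we may take it to be a symmetry of $f$.

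Extend $|\xi|^2$ to a smooth function $u$ on $\mathcal N$. A partition of unity gives a field $X'$ near $\Delta\setminus\{e\}$ with $X'f=0$ and $X'u=1$. Since $\Phi$ is constant along its flow, $H^*(\Phi_e)=H^*(\Delta';\Phi)$ for the closed ball $\Delta'=\{|\xi|\le r\}$. Near $\partial\Delta'$, the flow gives product coordinates in which $f$ does not depend on $u$. Hence $f$ defines a smooth function on the double of a neighborhood of $\Delta'$ in $\{u\le r^2\}$. Its critical set is the double of $\Delta'$, which is compact, so its critical group is finite-dimensional. The corresponding complex of sheaves is the pullback of $\Phi$ by the folding map. Therefore this critical group has $H^*(\Delta';\Phi)$ as a direct summand.
\end{proof}

Let $A\subset\widehat H$ be a closed abelian subgroup. The complexification of $V$ is a sum of generalized weight spaces for finitely many characters $\chi:A\to\mathbb C^*$. For $e\in A$, let $I(e)$ be the set of those characters with $\chi(e)=1$. The next proof uses the cyclic symmetry of an iterate, an idea of Gromoll and Meyer \cite{gm}; see also \cite{gt}.

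\begin{lm}\label{types}
For $e=(g,T)\in A$ with $T>0$, the number $\dim H^*(\Phi_e)$ depends only on $I(e)$. In particular, it does not depend on $N$.
\end{lm}

\begin{proof}
Two nondegenerate generating families of the same Lagrangian germ agree after adding nondegenerate quadratic forms and a constant and changing the fiber variables \cite[Section 3.1]{ho}. Applied to $\Sigma$, this gives the independence of $N$.

Fix $I=I(e)$, and put $A_I=\bigcap_{\chi\in I}\ker\chi$ and $S=A_I\cap H$. The spaces $V(e)$ and $\mathfrak c=\g\cap V(e)$ depend only on $I$. The group $A_I$ acts unipotently on $V(e)$, so the compact group $S$ acts trivially there. The quotient $A_I/S$ is infinite cyclic. Choose, once for each $I$, an element $e_1=(g_1,T_1)\in A_I$ with $T_1>0$ that generates it, and a large integer $N_1$. The operator $\Ad_{g_1}$ is unipotent and orthogonal on $\mathfrak c$, so $g_1$ centralizes $C$.

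Write $e=e_1^ls$ with $l\ge1$ and $s\in S$, and take $N=lN_1$. By Lemma \ref{fix}, we may work with $F^S_{T,N}$. Parametrize $gC$ near $g$ by $g'=gu^l=(g_1u)^ls$, with $u\in C$ near $1$. The factor $s$ has no effect on $F^S_{T,N}$. Extend the sequence $(z_i)$ by $z_{i+N}=(g_1u)^lz_i$. The shift
\[
(u,(z_i))\longmapsto\bigl(u,((g_1u)^{-1}z_{i+N_1})\bigr)
\]
generates an action of $\ZZ/l$ that preserves $F^S_{T,N}$ and fixes our critical point. On its fixed point set, the function equals $lF^S_{T_1,N_1}$.

It remains to check that the shift acts trivially on the kernel of the Hessian. A kernel vector $(\xi,w)$ lies in $V(e)$, where $e=e_1^l$, and the corresponding variation of $u$ is $\xi/l$. As $e_1$ fixes $\xi z$, the first equation of \eqref{kernel} reads
\[
\bigl(1+e_1^{-1}+\dots+e_1^{-(l-1)}\bigr)\bigl((e_1^{-1}-1)w-\tfrac1l\xi z\bigr)=0 .
\]
The first factor is invertible on $V(e)$, because $e_1$ is unipotent there. So $(e_1^{-1}-1)w=\frac1l\xi z$. This is the linearization of $\psi_{T_1}z'=g_1uz'$, and it says that the vector is fixed by the shift. By Section \ref{local}(iii), $\Phi_e$ agrees up to a shift of degree with the stalk for $F^S_{T_1,N_1}$ at $e_1$. The latter depends only on $I$.
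\end{proof}

\subsection{The uniform bound}
\begin{proof}[Proof of Theorem \ref{bounded}]
Apply Section \ref{local}(iv) to $Z\to\gamma$, using Lemma \ref{noether}. Then apply it to $G\times_H\widehat H_k\to G/H$, using $G$-invariance. It remains to bound the cohomology of $\Phi$ on each of the $|\pi_0(H)|$ components of $\widehat H_k$.

We first find a central element $e_0\in\widehat H$ with positive time. Let $L$ be the closure of the projection of $\widehat H$ to $G$. Then $H$ is normal in $L$, and $L/H$ is abelian. An $L$-invariant complement to $\h$ in the Lie algebra of $L$ is therefore fixed by $L$. Its exponential is central in $L$ and maps onto $(L/H)^\circ$. For some $k_0>0$, the coset $\widehat H_{k_0}$ maps into $(L/H)^\circ$, and so it contains a central element $e_0$.

Every component of $\widehat H$ has the form $e_0^je'H^\circ$, with $e'$ in a fixed finite set. For each $e'$, choose a maximal torus $\TT$ of its centralizer in $H^\circ$. Let $A$ be the closed abelian group generated by $e_0$, $e'$ and $\TT$. Consider the map
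\[
\pi:H^\circ/\TT\times\TT\to e_0^je'H^\circ,\qquad(u\TT,t)\mapsto u\,e_0^je't\,u^{-1},
\]
between closed orientable manifolds of the same dimension. For suitable orientations, its Jacobian is the determinant of $1-\Ad_{e't}^{-1}$ on $\h/\mathfrak t$. This is nonnegative, since $\Ad$ is orthogonal. It is nonzero for generic $t$, since $\TT$ is maximal. So $\pi$ has nonzero degree. By the trace map and the projection formula, $\Phi$ is then a direct summand of $R\pi_*\pi^*\Phi$. Apply Section \ref{local}(iv) to $\pi^*\Phi$ and the projection on $H^\circ/\TT$, using $H^\circ$-invariance. It now suffices to bound $\dim H^*(e_0^je'\TT;\Phi)$ independently of $j$.

For each of the characters $\chi$ of $A$, the set $\{t\in\TT:\chi(e_0^je't)=1\}$ is empty or is a translate of the kernel of $\chi|_\TT$. Write $\TT=\RR^m/\ZZ^m$. These sets and the coordinate hyperplanes cut $\TT$ into convex cells, whose number is bounded independently of $j$. On each open cell, $I(e)$ is a constant set $I$, and the cell lies in a coset of $(A_I\cap H)^\circ$. By Lemma \ref{fix} and Section \ref{local}(ii), the cohomology sheaves of $\Phi$ are locally constant on the cell. There are only finitely many groups $A$ and sets $I$. So Lemmas \ref{stalkfinite} and \ref{types} bound the stalks uniformly over all isolated iterates. A last application of Section \ref{local}(iv) completes the proof.
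\end{proof}

\section{Infinitely many closed orbits}

\begin{te}\label{many}
Let $G$ act properly, effectively and cocompactly on $Q$, with $Q_G$ simply connected. Suppose that the reduced Reeb flow of some invariant contact form has only finitely many closed orbits. Then $\dim\pi_{\mathrm{odd}}(Q_G)\otimes\QQ\le1$, and $H_G^*(Q;\QQ)$ is isomorphic to
\begin{equation}\label{rings}
\QQ[x_1,\dots,x_r]/(P)\qquad\text{or}\qquad\QQ[x_1,\dots,x_r]\otimes\Lambda(y).
\end{equation}
Here the $x_i$ have even degree, $y$ has odd degree, and $P$ is a homogeneous polynomial, possibly zero.
\end{te}

The hypothesis on $Q_G$ holds if $G$ is connected and $Q$ is simply connected. If $\pi_1(Q_G)$ is finite, the conclusion holds for the universal cover of $Q_G$: apply the theorem to the universal cover of the manifold in Lemma \ref{morita}.

Make the reduction of Lemma \ref{morita}, and let $(\Lambda\mathcal V,\partial)$ be the minimal Sullivan model of $Q_G$. The first of the two lemmas below adapts the argument of \cite{vs}.

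\begin{lm}\label{growth}
If $\dim\mathcal V^{\mathrm{odd}}\ge2$, then $\sum_{i\le j}\dim H_i(\LL;\QQ)$ grows at least quadratically in $j$.
\end{lm}

\begin{proof}
The homotopy fiber product of $Q$ with itself over $Q_G$ is $G\times Q$, mapping to $Q\times Q$ by $(g,q)\mapsto(q,gq)$. Its homotopy pullback to the diagonal is $\LL$. So $\LL$ is equivalent to the pullback of the free loop space of $Q_G$ by the principal $G$-bundle $EG\times Q\to Q_G$. By \cite{vs} and \cite[Section 15]{fht}, it has a model
\[
\mathcal M=\Lambda\mathcal V\otimes\Lambda\bar{\mathcal V}\otimes\Lambda U,\qquad\partial\bar x=-s(\partial x),\qquad\partial U\subset\Lambda^+\mathcal V .
\]
Here $\deg\bar x=\deg x-1$, and $s$ is the derivation with $sx=\bar x$ and $s\bar x=0$.

Let $y_1,y_2$ be the first two odd generators of $\mathcal V$, in order of degree. Let $x_1,\dots,x_m$ be the even generators of degree less than $\deg y_2$, also in order of degree. By minimality and parity, $\partial x_i\in(x_1,\dots,x_{i-1})$, and $\partial y_1,\partial y_2$ are decomposable polynomials in the $x_i$. Put $\mathcal M_i=\mathcal M/(x_1,\dots,x_i)$. We have exact sequences of complexes
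\[
0\longrightarrow\mathcal M_{i-1}\xrightarrow{\ x_i\ }\mathcal M_{i-1}\longrightarrow\mathcal M_i\longrightarrow0 .
\]
They give $\dim H^{\le j}(\mathcal M_m)\le2^m\dim H^{\le j}(\mathcal M)$. In $\mathcal M_m$, the even elements $\bar y_1$ and $\bar y_2$ are cocycles. The monomials in them are linearly independent in cohomology, as the projection $\mathcal M_m\to(\Lambda\bar{\mathcal V},0)$ shows. The number of these monomials of degree at most $j$ grows quadratically.
\end{proof}

\begin{lm}\label{hyper}
If $\dim\mathcal V^{\mathrm{odd}}\le1$, then $H_G^*(Q;\QQ)$ has one of the forms \eqref{rings}.
\end{lm}

\begin{proof}
The cohomology is a finite module over $H^*(BG;\QQ)$. So its even part is a finitely generated algebra, over which its odd part is a finite module. Put $R=\Lambda\mathcal V^{\mathrm{even}}$. If there is no odd generator, the cohomology is $R$. Otherwise let $y$ be the odd generator. Then $\partial y=P\in R$, and $\partial x=y\,\vartheta x$ for $x\in R$, where $\vartheta$ is a derivation of $R$ of negative degree that preserves $R^+$. If $\vartheta=0$, the cohomology is $R/(P)$ or $R\otimes\Lambda(y)$. In all these cases finite generation forces $\dim\mathcal V<\infty$, and we are done.

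Suppose $\vartheta\ne0$. Then $\partial^2=0$ gives $P=0$, and the cohomology is $\ker\vartheta\oplus y\operatorname{coker}\vartheta$. Choose $u$ with $w=\vartheta u\ne0$ and $\vartheta w=0$. Since $\vartheta$ is locally nilpotent, $R[1/w]=(\ker\vartheta)[1/w][u]$. So $R$ has finite transcendence degree, and $\dim\mathcal V<\infty$. As $\operatorname{coker}\vartheta$ is finite over $\ker\vartheta$, we have $R=\im\vartheta+\ker\vartheta^m$ for some $m$. Hence $\im\vartheta^m=\im\vartheta^j$ for all $j\ge m$. But $\vartheta$ is nilpotent on each finite-dimensional quotient $R/(R^+)^l$, so $\bigcap_j\im\vartheta^j=0$. This contradicts $\vartheta^m(u^m)=m!\,w^m\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
Let $\ell=c_0(j+1)$, as in Lemma \ref{gromov}. Choose a small $a>0$ and $b\in(\kappa\ell^2,\kappa\ell^2+1)$, neither of the form $(kT_\gamma)^2/2$, and take $N$ large. Since $Q$ is simply connected, the bundle $\mathcal E$ is orientable. Proposition \ref{compare}, Lemma \ref{crit} and the Morse inequalities give
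\[
\sum_{i\le j}\dim H_i(\LL;\QQ)\le\dim H_*(\II;\QQ)+\sum_\gamma\ \sum_{kT_\gamma<\sqrt{2b}}\dim H^*(Z(\gamma,k);\Phi).
\]
There are $O(j)$ terms on the right, and they are uniformly bounded by Theorem \ref{bounded}. So the left side is $O(j)$. Lemmas \ref{growth} and \ref{hyper} now give the two conclusions.
\end{proof}

\begin{co}
Let a compact connected group $G$ act effectively on a closed simply connected manifold $Q$ whose rational cohomology needs at least two generators. If $G$ is a torus, or if it has a fixed point, then every reduced Reeb flow on $\mathcal C_0$ has infinitely many closed orbits.
\end{co}

\begin{proof}
A finite-dimensional ring of the form \eqref{rings} has at most one generator. So Lemma \ref{hyper} for the trivial group gives $\dim\pi_{\mathrm{odd}}(Q)\otimes\QQ\ge2$. Under either hypothesis, the homotopy sequence of $Q\to Q_G\to BG$ shows that $\pi_{\mathrm{odd}}(Q)$ injects into $\pi_{\mathrm{odd}}(Q_G)$.
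\end{proof}

\section{Example: circle actions on odd spheres}

Reducing Katok's flows \cite{ka} shows that both exceptions in Theorem \ref{many} are needed. Let $G=S^1\subset\TT^m$ act effectively on $Q=S^{2m-1}\subset\mathbb C^m$, $m\ge3$, with weights $w_1,\dots,w_m$, at most one of which is zero. If no weight is zero, then $H^*_G(Q;\QQ)=\QQ[x]/(x^m)$. If one weight is zero, then $H_G^*(Q;\QQ)=\QQ[x]\otimes\Lambda(y)$. In the second case there is a fixed circle, and the unit covectors along it have isotropy $S^1$.

The round geodesic flow and $\TT^m$ generate an action of $S^1\times\TT^m$ on $T^*Q$ minus the zero section. This space is equivariantly the cone $\{\sum u_jv_j=0\}\setminus\{0\}$ in $\mathbb C^{2m}$. Here $u_j$ and $v_j$ have weights $(1,\epsilon_j)$ and $(1,-\epsilon_j)$, where $(\epsilon_j)$ is the standard basis. The equation $J=0$ becomes $\sum w_j(|u_j|^2-|v_j|^2)=0$. Take
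\[
h=|p|+\sum\lambda_jJ_j,
\]
where the $J_j$ are the momenta of $\TT^m$, the $\lambda_j$ are small, and $1,\lambda_1,\dots,\lambda_m$ are rationally independent. The Reeb flow is then a dense one-parameter subgroup of $S^1\times\TT^m$.

The preimage of a closed reduced orbit is compact, so it is an orbit of this torus, of dimension at most two. Any three of the weights $(1,\pm\epsilon_j)$ are linearly independent. Hence at most two coordinates are nonzero on the orbit. If there are two, the equation of the cone forces them to have different indices $j$, and $J=0$ determines the ratio of their moduli. Together with $h=1$, each choice of nonzero coordinates thus gives at most one torus orbit. The reduced Reeb flow has only finitely many closed orbits.

\begin{thebibliography}{99}
\bibitem{aj} M. M. Alexandrino and M. A. Javaloyes, \emph{On closed geodesics in the leaf spaces of singular Riemannian foliations}, arXiv:0901.3804.
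\bibitem{as} L. Asselle and F. Schm\"aschke, \emph{On geodesic flows with symmetries and closed magnetic geodesics on orbifolds}, arXiv:1711.07755.
\bibitem{ch} K.-C. Chang, \emph{Methods in Nonlinear Analysis}, Springer, 2005.
\bibitem{cha} M. Chaperon, \emph{Une id\'ee du type ``g\'eod\'esiques bris\'ees'' pour les syst\`emes hamiltoniens}, C. R. Acad. Sci. Paris 298 (1984).
\bibitem{dr} G. Dragomir, \emph{The stratification of singular locus and closed geodesics on orbifolds}, arXiv:1504.07157.
\bibitem{dor} O. Dr\u agulete, L. Ornea and T. S. Ratiu, \emph{Cosphere bundle reduction in contact geometry}, J. Symplectic Geom. 1 (2003).
\bibitem{drr} O. Dr\u agulete, T. S. Ratiu and M. Rodr\'iguez-Olmos, \emph{Singular cosphere bundle reduction}, arXiv:math/0506623.
\bibitem{fht} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Rational Homotopy Theory}, Springer, 2001.
\bibitem{fl} Y. F\'elix and J.-M. Lemaire, \emph{On the mapping theorem for Lusternik--Schnirelmann category}, Topology 24 (1985).
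\bibitem{gg} V. L. Ginzburg and B. Z. G\"urel, \emph{Local Floer homology and the action gap}, J. Symplectic Geom. 8 (2010).
\bibitem{gl} V. L. Ginzburg and E. Lerman, \emph{Existence of relative periodic orbits near relative equilibria}, arXiv:math/0402264.
\bibitem{gm} D. Gromoll and W. Meyer, \emph{Periodic geodesics on compact Riemannian manifolds}, J. Differential Geom. 3 (1969).
\bibitem{gr} M. Gromov, \emph{Homotopical effects of dilatation}, J. Differential Geom. 13 (1978).
\bibitem{gt} K. Grove and M. Tanaka, \emph{On the number of invariant closed geodesics}, Acta Math. 140 (1978).
\bibitem{gh} K. Guruprasad and A. Haefliger, \emph{Closed geodesics on orbifolds}, Topology 45 (2006).
\bibitem{hv} H. Hofer and C. Viterbo, \emph{The Weinstein conjecture in cotangent bundles and related results}, Ann. Scuola Norm. Sup. Pisa 15 (1988).
\bibitem{ho} L. H\"ormander, \emph{Fourier integral operators I}, Acta Math. 127 (1971).
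\bibitem{hm} U. Hryniewicz and L. Macarini, \emph{Local contact homology and applications}, arXiv:1202.3122.
\bibitem{fin} \emph{Infinitely many closed geodesics on manifolds with finite fundamental group}, preprint, arXiv:2612.19995.
\bibitem{je} C. U. Jensen, \emph{On homological dimensions of rings with countably generated ideals}, Math. Scand. 18 (1966).
\bibitem{ks} M. Kashiwara and P. Schapira, \emph{Sheaves on Manifolds}, Springer, 1990.
\bibitem{ka} A. Katok, \emph{Ergodic perturbations of degenerate integrable Hamiltonian systems}, Izv. Akad. Nauk SSSR Ser. Mat. 37 (1973).
\bibitem{kr} T. Kragh, \emph{The Viterbo transfer as a map of spectra}, J. Symplectic Geom. 16 (2018).
\bibitem{lw} E. Lerman and C. Willett, \emph{The topological structure of contact and symplectic quotients}, Internat. Math. Res. Notices (2001).
\bibitem{lz} C. Lange and C. Zwickler, \emph{Closed geodesics on compact orbifolds and on noncompact manifolds}, arXiv:1909.10388.
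\bibitem{ms} L. Macarini and F. Schlenk, \emph{Positive topological entropy of Reeb flows on spherizations}, Math. Proc. Cambridge Philos. Soc. 151 (2011).
\bibitem{mc} M. McLean, \emph{Local Floer homology and infinitely many simple Reeb orbits}, Algebr. Geom. Topol. 12 (2012).
\bibitem{vs} M. Vigu\'e-Poirrier and D. Sullivan, \emph{The homology theory of the closed geodesic problem}, J. Differential Geom. 11 (1976).
\bibitem{wa} C. T. C. Wall, \emph{Finiteness conditions for CW-complexes}, Ann. of Math. 81 (1965).
\end{thebibliography}

\end{document}
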